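\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Heights of radicals that generate Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a non-zero algebraic number, not a root of unity, such that $\Q(\alpha)/\Q$ is Galois. It is not known whether the Weil height of $\alpha$ is bounded below by a positive absolute constant. We prove such a bound when some power of $\alpha$, of arbitrary exponent, is cyclotomic or totally real. More generally, we show that if a Galois extension $F/\Q$ contains all roots of unity and some power of $\alpha$, then $F$ contains a number of positive height at most $18\,h(\alpha)$. When $\Q(\alpha)$ has index $e$ in its Galois closure, the same holds with a factor $O(e\log\log 16e)$ in place of $18$, and this order of growth is optimal.
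\end{abstract}

\maketitle

\section{Introduction}

Let $\Qbar\subset\mathbb C$ be the field of algebraic numbers, let $\Qab$ be the subfield generated by the roots of unity, and let $h$ be the absolute logarithmic Weil height. By Kronecker's theorem, an element $\alpha\in\Qbar^\times$ has positive height exactly when it is not a root of unity, and we then call $\alpha$ \emph{non-torsion}. Lehmer's conjecture predicts that $h(\alpha)\geq c/d$ for every non-torsion $\alpha$ of degree $d$, with $c>0$ absolute. The radicals $2^{1/d}$ show that no better bound holds in general.

In certain infinite extensions the height of a non-torsion element cannot be small at all. This is known as the Bogomolov property. It was proved for the totally real numbers by Schinzel \cite{Sch}, for $\Qab$ by Amoroso and Dvornicich \cite{ADv}, for abelian extensions of number fields by Amoroso and Zannier (see \cite{AZ}), and for the field $\Q(E_{\mathrm{tors}})$ of an elliptic curve $E/\Q$ by Habegger \cite{Hab}.

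The field $\Q(2^{1/d})$ is far from being normal, and Smyth asked how small the height of a generator of a Galois extension can be (see \cite{AM,Am18}). The basic form of the problem is the following.

\begin{question}\label{ques}
Is there an absolute constant $c>0$ such that $h(\alpha)\geq c$ for every non-torsion $\alpha$ for which $\Q(\alpha)/\Q$ is Galois?
\end{question}

For such $\alpha$, Amoroso and David \cite{AD} proved Lehmer's conjecture, and Amoroso and Masser \cite{AM} proved that $h(\alpha)\geq c(\varepsilon)d^{-\varepsilon}$ for every $\varepsilon>0$. Absolute bounds are known for dihedral extensions \cite{AZ}, and for certain generators of extensions with symmetric Galois group \cite{Am18}. The simplest way to produce numbers of small height is to extract roots, so radicals are the first candidates for a negative answer. In this paper we settle the question for radicals over all the fields mentioned above. Such radicals can generate non-abelian Galois extensions, and their exponent over $\Qab$ is unbounded.

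\begin{example}
Let $\zeta_n=e^{2\pi i/n}$ and $\alpha=\zeta_{32}2^{1/4}$. Since $\alpha^4=2\zeta_8$ and $\alpha^2=\zeta_{16}\sqrt2$, the field $\Q(\alpha)$ contains $\zeta_{16}$. Every conjugate of $\alpha$ is $\alpha$ times a power of $\zeta_{16}$. Hence $\Q(\alpha)/\Q$ is Galois, although $\alpha\notin\Qab$, and $h(\alpha)=(\log 2)/4$.
\end{example}

\begin{example}\label{ex-large}
Let $p$ be an odd prime and $\alpha=2^{1/p}(2+\zeta_p)$. If the automorphism $\zeta_p\mapsto\zeta_p^a$ fixes $\alpha^p$, then $2+\zeta_p^a=\zeta_p^j(2+\zeta_p)$ for some $j\geq0$. The polynomial $2+x^a-2x^j-x^{j+1}$ is then divisible by $x^p-1$, which forces $j\equiv 0$ and $a\equiv1\bmod p$. Therefore $\Q(\alpha^p)=\Q(\zeta_p)$, and $\Q(\alpha)=\Q(\zeta_p,2^{1/p})$ is Galois. The first power of $\alpha$ that lies in $\Qab$ is $\alpha^p$.
\end{example}

By Example \ref{ex-large}, one cannot obtain a uniform bound by applying the Bogomolov property to a power of $\alpha$. We use short products of conjugates instead. A \emph{monomial of length $k$} in the conjugates of $\alpha$ is a product of $k$ factors, each of which is a conjugate of $\alpha$ or of $\alpha^{-1}$. Its height is at most $k\,h(\alpha)$.

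\begin{theorem}\label{thm-galois}
Let $F/\Q$ be a Galois extension containing $\Qab$. Let $\alpha$ be non-torsion, and suppose that $\Q(\alpha)/\Q$ is Galois and that $\alpha^n\in F$ for some $n\geq1$. Then $F$ contains a non-torsion monomial $\gamma$ of length at most $18$ in the conjugates of $\alpha$. In particular, $0<h(\gamma)\leq 18\,h(\alpha)$.
\end{theorem}

This gives the following lower bounds, none of which depends on $n$ or on the degree of $\alpha$.

\begin{corollary}\label{cor-gaps}
Let $\alpha$ be non-torsion, with $\Q(\alpha)/\Q$ Galois, and let $n\geq1$.
\begin{enumerate}
\item If $\alpha^n\in\Qab$, then $h(\alpha)\geq(\log5)/216$.
\item If $\alpha^n$ is totally real, then $h(\alpha)\geq\frac1{72}\log\frac{1+\sqrt5}2$.
\item If $\alpha^n$ lies in an abelian extension of a number field of degree at most $d$, then $h(\alpha)\geq c(d)>0$.
\item If $\alpha^n$ is totally $p$-adic, then $h(\alpha)\geq c(p)>0$.
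\item If $\alpha^n\in\Q(E_{\mathrm{tors}})$ for an elliptic curve $E/\Q$, then $h(\alpha)\geq c(E)>0$.
\end{enumerate}
\end{corollary}

Our second theorem removes the Galois hypothesis and allows any base field. The loss is governed by the index of the field of $\alpha$ in its Galois closure.

\begin{theorem}\label{thm-general}
There is an absolute constant $C$ with the following property. Let $K$ be a number field, let $F/K$ be a Galois extension containing $\Qab$, and let $\alpha$ be non-torsion with $\alpha^n\in F$ for some $n\geq1$. Let $L$ be the Galois closure of $K(\alpha)/K$, and put
$$\delta=[L:K(\alpha)]\cdot[K\cap\Qab:\Q].$$
Then $F$ contains a non-torsion monomial of length at most $C\delta\log\log(16\delta)$ in the conjugates of $\alpha$ over $K$.
\end{theorem}

\begin{corollary}\label{cor-sharp}
There is an absolute constant $c>0$ such that, if $\alpha$ is non-torsion, $\alpha^n\in\Qab$ for some $n\geq1$, and the Galois closure of $\Q(\alpha)/\Q$ has degree $e$ over $\Q(\alpha)$, then
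$$h(\alpha)\geq\frac{c}{e\log\log(16e)}.$$
Apart from the value of $c$, this bound is attained for infinitely many $e$.
\end{corollary}

We fix notation and recall the results we need in Section \ref{sec-background}. In Section \ref{sec-roots} we use the cyclotomic subfield of $L$ to bound $[LF:F]$ in terms of the number of conjugates of $\alpha$ modulo roots of unity. The idea of comparing a degree with the number of roots of unity in the field is taken from \cite{AD,AM}. That comparison loses a factor $w/\varphi(w)$, where $w$ is the number of roots of unity, and we show that only some of the primes dividing $w$ contribute to the loss. What remains is absorbed by the growth of sumsets of Galois orbits, which is the subject of Section \ref{sec-sumsets}. The two theorems are proved in Section \ref{sec-proofs}, and the corollaries in Section \ref{sec-corollaries}.

\begin{remark}
We do not answer Question \ref{ques} in general, or even for all metabelian extensions. Our arguments control the effect of extracting roots, and give nothing new when every power of $\alpha$ generates $\Q(\alpha)$. In this sense they complement R\'emond's conjecture \cite{Rem}, which predicts that the small points in the field generated by the division group of a finitely generated subgroup of $\Qbar^\times$ all belong to that division group (see \cite{Am16,CDPT} for partial results). By Corollary \ref{cor-gaps}(3), that conjecture implies a positive lower bound for the heights of non-torsion generators of Galois extensions of $\Q$ inside any one such field.
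\end{remark}

\section{Heights and radical extensions}\label{sec-background}

We shall use freely that $h$ is invariant under conjugation, that $h(xy)\leq h(x)+h(y)$, and that $h(x^m)=|m|h(x)$. The following known bounds are needed only for the corollaries.

\begin{theorem}\label{thm-known}
Let $\gamma\in\Qbar^\times$ be non-torsion.
\begin{enumerate}
\item {\rm(\cite{ADv})} If $\gamma\in\Qab$, then $h(\gamma)\geq(\log5)/12$.
\item {\rm(\cite{Sch})} If $\gamma$ is totally real, then $h(\gamma)\geq\frac12\log\frac{1+\sqrt5}2$.
\item {\rm(\cite{AZ})} If $\gamma$ lies in an abelian extension of a number field of degree at most $d$, then $h(\gamma)$ is at least a positive constant depending only on $d$.
\item {\rm(\cite{ADZ})} Let $F/\Q$ be Galois, and suppose that the fixed field of the center of $\Gal(F/\Q)$ has bounded local degrees above some prime. If $\gamma\in F$, then $h(\gamma)$ is at least a positive constant depending only on $F$.
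\item {\rm(\cite{Hab})} If $E/\Q$ is an elliptic curve and $\gamma\in\Q(E_{\mathrm{tors}})$, then $h(\gamma)$ is at least a positive constant depending only on $E$.
\end{enumerate}
\end{theorem}

Until the end of Section \ref{sec-proofs}, we let $K$, $F$, $\alpha$, $n$, $L$ and $\delta$ be as in Theorem \ref{thm-general}. We write
$$G=\Gal(L/K),\qquad e=[L:K(\alpha)],\qquad \kappa=[K\cap\Qab:\Q],$$
so that $\delta=e\kappa$. Let $\mu_L$ be the group of roots of unity in $L$, let $w$ be its order, and let $\chi\colon G\to(\Z/w\Z)^\times$ be the cyclotomic character. The image of $\chi$ has index $[K\cap\Q(\zeta_w):\Q]\leq\kappa$.

The group $L^\times/\mu_L$ is torsion-free. We write it additively, and denote the class of $x$ by $[x]$. Put
$$\Omega=\{[\sigma\alpha]:\sigma\in G\},\qquad R=\#\Omega,\qquad S=\{\sigma\in G:[\sigma\alpha]=[\alpha]\}.$$
Thus $[G:S]=R$. The set $\Omega$ generates a free abelian group $\Lambda$, of rank $r\geq1$ because $\alpha$ is non-torsion. We write $k\Omega$ for the set of sums of $k$ elements of $\Omega$, with repetitions allowed.

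Finally, let $U\subseteq L^\times$ be the group generated by $\mu_L$ and the conjugates $\sigma\alpha$, and let
$$B=U/(U\cap F^\times),\qquad N=\Gal(L/L\cap F).$$
Since $F/K$ is Galois, every $(\sigma\alpha)^n$ lies in $F$, and $B$ is a finite $G$-module. Since $\mu_L\subset F$, there is a natural $G$-equivariant surjection $\pi\colon\Lambda\to B$.

\begin{lemma}\label{lem-kummer}
The group $N$ is contained in $S\cap\ker\chi$, and it is abelian and dual to $B$. If $e=1$, then $B$ is cyclic.
\end{lemma}

\begin{proof}
An element $\sigma\in N$ fixes $\mu_L$ and $\alpha^n$, so $\chi(\sigma)=1$ and $\sigma\alpha/\alpha\in\mu_L$. We have $N\simeq\Gal(LF/F)$ and $LF=F(U)$. As $F$ contains all roots of unity, Kummer theory identifies this group with the dual of $UF^\times/F^\times\simeq B$. If $e=1$, then $\sigma\mapsto\sigma\alpha/\alpha$ is an injective homomorphism $N\to\mu_L$, so $N$ and $B$ are cyclic.
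\end{proof}

\begin{lemma}\label{lem-pigeon}
The field $F$ contains a non-torsion monomial of length $\#B$. If $\pi$ is not injective on $k\Omega$, and in particular if $\#(k\Omega)>\#B$, then $F$ contains a non-torsion monomial of length $2k$.
\end{lemma}

\begin{proof}
For the first statement, take $\alpha^{\#B}$. For the second, let $\sum_{i=1}^k[\sigma_i\alpha]$ and $\sum_{i=1}^k[\tau_i\alpha]$ be distinct elements with the same image under $\pi$. Then $\gamma=\prod_i(\sigma_i\alpha/\tau_i\alpha)$ lies in $F$, and $[\gamma]\neq0$.
\end{proof}

\section{Roots of unity in the Galois closure}\label{sec-roots}

Here we show that $B$ cannot be much larger than $\Omega$. The integer $w$, over which we have no control, does not appear in the resulting inequalities.

\begin{prop}\label{prop-count}
There is a square-free integer $u\geq1$ such that, with $\rho=u/\varphi(u)$,
$$\#B\leq\delta R\rho\qquad\text{and}\qquad u\leq(\delta R\rho)^2.$$
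\end{prop}

For the proof, define $b\colon S\to\mu_L$ by $b(\sigma)=\sigma\alpha/\alpha$. This map satisfies
\begin{equation}\label{eq-cocycle}
b(\sigma\tau)=b(\sigma)\,b(\tau)^{\chi(\sigma)}.
\end{equation}
Its non-empty fibers are the left cosets of $\Gal(L/K(\alpha))$ in $S$, so
\begin{equation}\label{eq-fibers}
\#S=e\cdot\#b(S).
\end{equation}
Let $A=\chi(S)$ and $S_1=S\cap\ker\chi$. By \eqref{eq-cocycle}, the restriction of $b$ to $S_1$ is a homomorphism, and we let $t$ be the order of its image. Let $q$ be the product of the primes $\ell\mid w$ such that every element of $A$ is congruent to $1$ modulo $\ell$. We define $u$ to be the product of the primes dividing $tq$. Note that $u\mid w$.

For a prime $\ell\mid w$, let $w_\ell$ be the largest power of $\ell$ dividing $w$, and let $b_\ell$ be the $\ell$-primary component of $b$. The next proof is the standard argument for Sah's lemma.

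\begin{lemma}\label{lem-sah}
If $\ell\mid w$ and $\ell\nmid u$, then $b_\ell$ takes at most $\varphi(w_\ell)$ values.
\end{lemma}

\begin{proof}
Since $\ell\nmid t$, the map $b_\ell$ is trivial on $S_1$. By \eqref{eq-cocycle}, it factors through the abelian group $S/S_1\simeq A$. Hence $b_\ell(\sigma\tau)=b_\ell(\tau\sigma)$ for all $\sigma,\tau\in S$, and \eqref{eq-cocycle} gives
$$b_\ell(\sigma)^{\chi(\tau)-1}=b_\ell(\tau)^{\chi(\sigma)-1}.$$
Since $\ell\nmid q$, we may fix $\tau\in S$ with $\chi(\tau)\not\equiv1\bmod\ell$. Raising to the power $\chi(\tau)-1$ is then a bijection on the $w_\ell$-th roots of unity, so there is such a root $\xi$ with $\xi^{\chi(\tau)-1}=b_\ell(\tau)$. It follows that $b_\ell(\sigma)=\xi^{\chi(\sigma)}/\xi$ for all $\sigma\in S$. This depends only on the class of $\chi(\sigma)$ in $(\Z/w_\ell\Z)^\times$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-count}]
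By Lemma \ref{lem-sah},
$$\#b(S)\leq\prod_{\ell\mid u}w_\ell\prod_{\ell\mid w,\ \ell\nmid u}\varphi(w_\ell)=\varphi(w)\rho.$$
The index of $A$ in $\chi(G)$ is at most $[G:S]=R$, so $\varphi(w)/\#A\leq\kappa R$. Together with \eqref{eq-fibers}, this yields
$$\#S_1=\frac{\#S}{\#A}\leq\frac{e\,\varphi(w)\rho}{\#A}\leq\delta R\rho.$$
By Lemma \ref{lem-kummer} we have $\#B=\#N\leq\#S_1$, which proves the first inequality.

For the second, $A$ lies in the kernel of the surjection $(\Z/w\Z)^\times\to(\Z/q\Z)^\times$, so $\varphi(q)\leq\varphi(w)/\#A\leq\delta R$. Also $t\leq\#S_1\leq\delta R\rho$. Therefore
$$u=\rho\,\varphi(u)\leq\rho\,t\,\varphi(q)\leq(\delta R\rho)^2,$$
as claimed.
\end{proof}

\section{Sumsets of Galois orbits}\label{sec-sumsets}

To apply Lemma \ref{lem-pigeon}, we need the sumsets of $\Omega$ to outgrow the factor $\rho$. Recall that non-empty finite subsets $X,Y$ of a torsion-free abelian group satisfy $\#(X+Y)\geq\#X+\#Y-1$. Consequently,
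\begin{equation}\label{eq-linear}
\#(kX)\geq k(\#X-1)+1\qquad\text{for all }k\geq1.
\end{equation}

\subsection{Orbits of abelian groups}

\begin{lemma}\label{lem-circle}
Let $k\geq2$, and let $X$ and $Y$ be cosets of the group of $k$-th roots of unity in the unit circle. Then $\#(X+Y)\geq k^{3/2}$.
\end{lemma}

\begin{proof}
A non-zero sum of two points of the unit circle determines the two points up to order. If $X\neq Y$, then $X$ and $Y$ are disjoint and give $k^2$ unordered pairs, of which at most $k$ have sum zero. Thus $\#(X+Y)\geq k^2-k+1$. If $X=Y$, there are $k(k+1)/2$ unordered pairs, of which at most $k/2$ have sum zero. In both cases $\#(X+Y)\geq k^2/2+1$. This is at least $k^{3/2}$, clearly for $k\geq4$ and by inspection for $k=2,3$.
\end{proof}

\begin{prop}\label{prop-abelian}
Let $\Gamma$ be a finite abelian group acting linearly on a finite-dimensional complex vector space, and let $x$ be a vector with trivial stabilizer. Then $\#(\Gamma x+\Gamma x)\geq(\#\Gamma)^{3/2}$.
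\end{prop}

\begin{proof}
We show by induction on $\#H$ that
$$\#(Hy+Hz)\geq(\#H)^{3/2}$$
for every subgroup $H\subseteq\Gamma$ and all $y,z\in\Gamma x$. This is clear if $H$ is trivial. Otherwise, decompose $x$ into eigenvectors for $\Gamma$. Since $H$ does not fix $x$, some character $\psi$ that occurs in $x$ is non-trivial on $H$. Choose a linear form $\lambda$ such that $\lambda(x)=1$ and $\lambda(\sigma v)=\psi(\sigma)\lambda(v)$ for all $\sigma\in\Gamma$ and all $v$.

Let $H_0=H\cap\ker\psi$ and $k=[H:H_0]\geq2$. The sets $X=\lambda(Hy)$ and $Y=\lambda(Hz)$ are as in Lemma \ref{lem-circle}. Given $s\in X+Y$, pick $y'\in Hy$ and $z'\in Hz$ with $\lambda(y')+\lambda(z')=s$. Then $\lambda$ takes the constant value $s$ on the subset $H_0y'+H_0z'$ of $Hy+Hz$, and by induction this subset has at least $(\#H_0)^{3/2}$ elements. Summing over $s$, we obtain
$$\#(Hy+Hz)\geq k^{3/2}(\#H_0)^{3/2}=(\#H)^{3/2},$$
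which completes the induction.
\end{proof}

\subsection{Arbitrary orbits}

For a general group the following weaker estimate will suffice.

\begin{lemma}\label{lem-freiman}
We have $\#(2\Omega)\geq(r+1)R/2$ and $R\leq3^{r^2}$.
\end{lemma}

\begin{proof}
Freiman's lemma \cite[Lemma 5.13]{TV} states that a finite subset $X$ of a real vector space, whose affine span has dimension $s$, satisfies
$$\#(X+X)\geq(s+1)\#X-s(s+1)/2.$$
Since $\#X\geq s+1$, the right side is at least $(s+2)\#X/2$. For $X=\Omega$ we have $s\geq r-1$, and the first inequality follows. By Minkowski's lemma, a finite subgroup of $\GL(r,\Z)$ injects into $\GL(r,\Z/3\Z)$. Hence $G$ acts on $\Lambda$ through a group of order at most $3^{r^2}$, which gives the second.
\end{proof}

\section{The proofs of Theorems \ref{thm-galois} and \ref{thm-general}}\label{sec-proofs}

The explicit constant in the Galois case rests on one numerical observation.

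\begin{lemma}\label{lem-numerical}
Let $u$ be square-free and $\rho=u/\varphi(u)$. If $u\leq\rho^6$, then $\rho<5$.
\end{lemma}

\begin{proof}
The hypothesis says that $\prod_{\ell\mid u}\ell^5/(\ell-1)^6\geq1$. The factor $\ell^5/(\ell-1)^6$ decreases with $\ell$, and is less than $1$ for $\ell\geq5$. Its product over the first six primes is
$$30030^5/5760^6<0.7.$$
Hence $u$ has at most five prime factors, and $\rho\leq2310/480<5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-galois}]
Here $K=\Q$ and $\delta=1$. If $\pi$ is not injective on $\Omega$, or not injective on $2\Omega$, then Lemma \ref{lem-pigeon} provides a monomial of length $2$ or $4$. We may therefore assume that $\pi$ is injective on each of these sets.

By Lemma \ref{lem-kummer} the group $B$ is cyclic, so commutators in $G$ act trivially on $B$. As $\pi$ is equivariant and injective on $\Omega$, they also act trivially on $\Omega$, and hence on $\Lambda$. Thus the image $\Gamma$ of $G$ in the automorphism group of $\Lambda$ is abelian. An element of $\Gamma$ that fixes $[\alpha]$ then fixes all of $\Omega$, so it is trivial. In particular $\#\Gamma=R$. Proposition \ref{prop-abelian}, applied to $[\alpha]\in\Lambda\otimes\mathbb C$, and Proposition \ref{prop-count} now give
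$$R^{3/2}\leq\#(2\Omega)\leq\#B\leq R\rho.$$
Hence $R\leq\rho^2$, and so $u\leq(R\rho)^2\leq\rho^6$. By Lemma \ref{lem-numerical} we have $\rho<5$, and therefore
$$\#B<5R.$$
If $R=1$, then Lemma \ref{lem-pigeon} provides a monomial of length $\#B\leq4$. If $R\geq2$, then \eqref{eq-linear} gives
$$\#(9\Omega)\geq9R-8\geq5R>\#B,$$
and the same lemma provides a monomial of length $18$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
All implied constants in this proof are absolute. Let $u$ and $\rho$ be as in Proposition \ref{prop-count}. We have $\rho\ll\log\log(16u)$ by \cite[Theorem 328]{HW}, and in particular $\rho^2\ll u^{1/2}$. The inequality $u\leq(\delta R\rho)^2$ therefore implies $u\ll(\delta R)^4$. Since $R\leq3^{r^2}$ by Lemma \ref{lem-freiman}, we obtain
$$\rho\ll\log\log(16\delta R)\leq\log\log(16\delta)+\log(2r^2)\ll r\log\log(16\delta).$$
Thus there is an absolute constant $C_0\geq1$ such that
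$$\#B\leq T\,rR,\qquad\text{where } T=C_0\,\delta\log\log(16\delta).$$

If $R=1$, then $r=1$, and Lemma \ref{lem-pigeon} gives a monomial of length at most $T$. Suppose that $R\geq2$. By Lemma \ref{lem-freiman},
$$\#(2\Omega)-1\geq\tfrac12\#(2\Omega)\geq rR/4.$$
Let $j=\lceil4T\rceil$. Applying \eqref{eq-linear} to the set $2\Omega$, we find that
$$\#(2j\Omega)>jrR/4\geq\#B.$$
Lemma \ref{lem-pigeon} then gives a non-torsion monomial in $F$ of length $4j\leq20T$.
\end{proof}

\section{Proofs of Corollaries \ref{cor-gaps} and \ref{cor-sharp}}\label{sec-corollaries}

\subsection{Proof of Corollary \ref{cor-gaps}}
In each case we choose a field $F$, take $\gamma\in F$ from Theorem \ref{thm-galois}, and use $h(\alpha)\geq h(\gamma)/18$ together with the corresponding part of Theorem \ref{thm-known}.

For (1), take $F=\Qab$. For (5), take $F=\Q(E_{\mathrm{tors}})$, which contains $\Qab$ by the Weil pairing. For (3), let $K'$ be the Galois closure of the given number field, so that $[K':\Q]\leq d!$, and let $F$ be the maximal abelian extension of $K'$. This field is Galois over $\Q$ and contains both $\Qab$ and $\alpha^n$.

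For (4), let $F_0$ be the field of totally $p$-adic numbers and $F=F_0\Qab$. Under the embedding of $\Gal(F/\Q)$ in $\Gal(F_0/\Q)\times\Gal(\Qab/\Q)$, the subgroup $\Gal(F/F_0)$ lands in the second factor, so it is central. The fixed field of the center is thus contained in $F_0$, and its local degrees above $p$ equal $1$.

For (2), let $F_0$ be the field of totally real numbers and $F=F_0(i)$. This field is Galois over $\Q$, and it contains $\Qab$ because the sine and cosine of a rational multiple of $\pi$ are totally real. The number $\gamma\overline\gamma$ lies in $F_0$. As $\gamma$ is a monomial in the conjugates of $\alpha$, the power $\gamma^n$ is real, so $(\gamma\overline\gamma)^n=\gamma^{2n}$. Hence $h(\gamma\overline\gamma)=2h(\gamma)>0$. Schinzel's bound, applied to $\gamma\overline\gamma$, gives $h(\gamma)\geq\frac14\log\frac{1+\sqrt5}2$, and (2) follows. \qed

\subsection{Proof of Corollary \ref{cor-sharp}}
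The lower bound follows from Theorem \ref{thm-general}, with $K=\Q$ and $F=\Qab$, and Theorem \ref{thm-known}(1).

To see that it is optimal, let $m$ be the product of the first $k$ primes and $\alpha=2^{1/m}$. The Galois closure of $\Q(\alpha)$ is $\Q(\alpha,\zeta_m)$, so $e\leq\varphi(m)$. By Mertens' theorem, $\varphi(m)\log\log(16m)\ll m$ for these $m$. Hence
$$h(\alpha)=\frac{\log2}{m}\ll\frac1{e\log\log(16e)}.$$
Since $h(\alpha)\to0$ as $k\to\infty$, the lower bound shows that $e\to\infty$. Thus infinitely many values of $e$ occur. \qed

\begin{thebibliography}{99}

\bibitem{Am16} F. Amoroso, \emph{On a conjecture of G. R\'emond}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 599--608.

\bibitem{Am18} F. Amoroso, \emph{Mahler measure on Galois extensions}, Int. J. Number Theory \textbf{14} (2018), 1605--1617.

\bibitem{AD} F. Amoroso and S. David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

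\bibitem{ADZ} F. Amoroso, S. David, and U. Zannier, \emph{On fields with Property (B)}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1893--1910.

\bibitem{ADv} F. Amoroso and R. Dvornicich, \emph{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AM} F. Amoroso and D. Masser, \emph{Lower bounds for the height in Galois extensions}, Bull. Lond. Math. Soc. \textbf{48} (2016), 1008--1012.

\bibitem{AZ} F. Amoroso and U. Zannier, \emph{A uniform relative Dobrowolski's lower bound over abelian extensions}, Bull. Lond. Math. Soc. \textbf{42} (2010), 489--498.

\bibitem{CDPT} A. Conti, I. Del Corso, A. Plessis, and L. Terracini, \emph{Small points in radical extensions of number fields}, arXiv:2607.29208.

\bibitem{Hab} P. Habegger, \emph{Small height and infinite nonabelian extensions}, Duke Math. J. \textbf{162} (2013), 2027--2076.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

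\bibitem{Rem} G. R\'emond, \emph{G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la conjecture de Zilber--Pink}, in: Around the Zilber--Pink conjecture, Panor. Synth\`eses \textbf{52}, Soc. Math. France, 2017.

\bibitem{Sch} A. Schinzel, \emph{On the product of the conjugates outside the unit circle of an algebraic number}, Acta Arith. \textbf{24} (1973), 385--399; Addendum, ibid. \textbf{26} (1975), 329--331.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
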